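# Exact Renormalization Group Flow of the Anderson Model on Random Regular Graphs of Large Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the finite-size flow of the eigenstate entropy for the Anderson model with hopping ±1 on a random regular graph (RRG) of large connectivity. Until the flow reaches strong coupling, the entropy is the logarithmic derivative of an explicit Fredholm determinant, at every disorder strength on the scale of the transition. Near the transition this gives Kosterlitz–Thouless equations for the running fractal dimension, with no free constant: $\beta^2=(2/\pi)(D-D_A)$, and $D=2\pi/\ln^2N$ at criticality. All delocalized trajectories join the branch $\beta_0=\sqrt{2D/\pi}$. The proof concerns eigenstates of the finite graph and assumes no scaling hypothesis.

---

Many-body localization has renewed interest in Anderson localization on tree-like graphs, which serve as caricatures of Fock space [1]. The infinite tree is described by cavity equations [2,3]. A finite RRG also has loops, and its observables drift slowly and non-monotonically with the number of sites $N$ [4].

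Vanoni, Altshuler, Kravtsov and Scardicchio [5] described this drift by extending the scaling theory of Ref. [6]. From the eigenstate entropy $S$ they formed $D=dS/d\ln N$ and $\beta=d\ln D/d\ln N$. Guided by numerics, they proposed $d\beta/d\ln N=cD$ near the transition, followed by a one-parameter branch $\beta_0(D)$. They left open whether $\beta_0\propto D$ (scenario I) or $\beta_0\propto\sqrt D$ (scenario II), and asked for a calculation from first principles.

The closest later works obtain the Kosterlitz–Thouless form on the infinite tree at finite broadening $\eta$. Rizzo, Tarzia and Vecchiarelli [7] derive it in a toy σ-model and, under stated assumptions, for the cavity equations. Scardicchio and Vanoni [8] derive it from the linearized recursion and fit $c\simeq0.4$ at $K=2$. In both, the passage from $\eta$ to $1/N$ rests on physical arguments and numerics, and Ref. [8] cautions that $c$ may differ between the two flows. For small-world graphs, a different critical law, $D\sim1/\ln N$, is advocated in Ref. [9]. Rigorous work has established the threshold $W_c\simeq4K\ln K$ at large branching number $K$ [10], and a mobility edge on the tree and the RRG [11], but not the dependence on $N$.

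In this work we solve the flow on the finite graph for $K\to\infty$. The small parameter is the density of resonances per logarithmic scale, as in Levitov's renormalization group [12]. We obtain the whole function $S(N,W)$ up to the onset of strong coupling. The Kosterlitz–Thouless equations follow as a limit, with $c=1/\pi$.

## Renormalization Group Equations

On a uniformly random simple $(K+1)$-regular graph with $N$ vertices, let

$$H=-\sum_{\langle ij\rangle}h_{ij}\big(|i\rangle\langle j|+|j\rangle\langle i|\big)+\sum_iV_i|i\rangle\langle i| .$$

The $V_i$ are uniform on $[-W/2,W/2]$, the $h_{ij}$ are uniform signs, and all are independent. Reference [5] has $h_{ij}=1$. On a tree the signs can be gauged away, so the two models have the same cavity equations and differ only by fluxes through loops. Our proof uses the signs.

For any interval $I\subset[-W/4,W/4]$ of positive length, the mean entropy per eigenstate is

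$$S=\frac{\mathbb E\sum_{E_\alpha\in I}\big(-\sum_i\psi_\alpha(i)^2\ln\psi_\alpha(i)^2\big)}{\mathbb E\,\#\{\alpha:E_\alpha\in I\}} .$$

We take $K\to\infty$ with

$$\kappa=\frac{2K\ln K}{W}\ \text{ fixed},\qquad \frac{\ln N}{\ln K}\to L>1 .$$

The threshold of the tree is $\kappa=1/2$. Let $T_L$ be the integral operator on $y\ge0$ with kernel

$$T_L(y,y')=\mathbf 1\{|y-y'|<1,\ \ y+y'<L-1\},$$

and let $L_c(\kappa)=\inf\{L>1:\kappa\|T_L\|\ge1\}$. For $L<L_c$ define

$$\Phi(L)=\sum_{n\ge1}\kappa^nT_L^n(0,0)=-2\,\partial_L\ln\det(1-\kappa T_L).\tag{1}$$

The second equality is proved in Section D of the Supplemental Material.

**Theorem 1.** *If $L<L_c(\kappa)$, then $(\ln K)\,S\to\pi\Phi(L)$. If $L\ge L_c(\kappa)$, then $(\ln K)\,S\to\infty$.*

To leading order, therefore,

$$S=-2\pi\frac{\partial\ln\det(1-\kappa T_L)}{\partial\ln N},\qquad D=-2\pi\frac{\partial^2\ln\det(1-\kappa T_L)}{\partial(\ln N)^2}.\tag{2}$$

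Here and below, $D$ and $\beta$ are derivatives of the limiting curves, that is, limits of difference quotients between graphs of different sizes. This is also how Ref. [5] measures them.

The kernel has a simple meaning. The $n$-th term of Eq. (1) counts resonances transmitted along paths of length $n$, and $K^y$ is the norm of the wave beyond a given site of the path. One step changes this norm by at most a factor $K$. The second condition says that hybridization cannot resolve energies below the level spacing $W/N\approx K^{1-L}$.

The flow begins in closed form. For $L\le2$, the function $F(y)=\sum_n\kappa^nT_L^n(y,0)$ obeys $F'(y)=-\kappa F(L-1-y)$ and $F(L-1)=\kappa$. Hence $\Phi=\kappa\tan[\pi/4+\kappa(L-1)/2]$.

## The critical region

Define $\sigma$ by $2\kappa\sin\sigma=\sigma$. It lies in $(0,\pi)$ for $\kappa>1/2$, vanishes at $\kappa=1/2$, and is imaginary for $\kappa<1/2$. Let $p_n$ be the density at zero of a sum of $n$ independent uniform variables on $[-1,1]$, and set $\Phi_*=\sum_np_n/n$.

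**Theorem 2.**

*(a) For $\kappa\le1/2$, $L_c=\infty$. For $\kappa>1/2$, $\;2\pi/\sigma-1\le L_c\le2\pi/\sigma$.*

*(b) For every $\kappa>1/2$, $\;(L_c-L)\Phi(L)\to2$ as $L\uparrow L_c$.*

*(c) If $L\to\infty$ and $\kappa\to1/2$ with $(\sigma L/2)^2\to x^2\in(-\infty,\pi^2)$, then*

$$L\,[\Phi(L)-\Phi_*]\to-2x\cot x .$$

Put $\mu=\sigma/\ln K$ and $S_*=\pi\Phi_*/\ln K$. Part (c) and Theorem 1 give

$$S=S_*-\pi\mu\cot\frac{\mu\ln N}{2},\qquad D=\frac{\pi\mu^2}{2\sin^2(\mu\ln N/2)},\qquad\beta=-\mu\cot\frac{\mu\ln N}2 .$$

These are the solutions of

$$\frac{d\ln D}{d\ln N}=\beta,\qquad\frac{d\beta}{d\ln N}=\frac D\pi,\qquad\beta^2=\frac2\pi(D-D_A),$$

where, with $W_c=4K\ln K$,

$$D_A=\frac{\pi\mu^2}{2}\simeq\frac{3\pi}{\ln^2K}\Big(1-\frac W{W_c}\Big).$$

The equations proposed in Ref. [5] thus hold with $c=1/\pi$. There are three regimes.

1. For $W>W_c$, the flow ends on the line of fixed points $D=0$, $\beta=-|\mu|$.
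2. At $W=W_c$, the entropy saturates as $S=S_*-2\pi/\ln N$, so that $D=2\pi/\ln^2N$.
3. For $W<W_c$, $D$ has a minimum $D_A$ at $\ln N_A=\pi/\mu$. Strong coupling is reached at

$$\ln N_c\simeq2\ln N_A\simeq\pi\sqrt{2/3}\;\ln K\,(1-W/W_c)^{-1/2}.$$

Part (b) concerns all delocalized trajectories, including those far from $W_c$. With $N_c=K^{L_c}$ it gives $S\simeq2\pi/\ln(N_c/N)$, and hence

$$\beta_0(D)=\sqrt{2D/\pi}.$$

The disorder enters only through $N_c$. This is one-parameter scaling in $N/N_c$, in the form of scenario II. The long plateau of scenario I, with exponent $\nu=1$, does not occur.

## Conclusions

We have derived from the Hamiltonian the two-parameter flow of $D$, its merging into a single branch, and all the constants involved. The proof also shows that at large $K$ the finite-size flow and the finite-broadening flow coincide under $\eta\leftrightarrow K/N$, amplitudes included.

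The result has three limits. We send $K\to\infty$ first, so we do not determine $c$ at $K=2$. We obtain the beginning of the one-parameter branch, not its continuation to $D=1$. Finally, we have not removed the random hopping signs.

---

# Supplemental Material

Write $d=K+1$ and $\rho=1/W$. We use the following standard facts.

- **Wegner estimate** [13]. The mean number of eigenvalues in an interval $J$ is at most $N\rho|J|$.
- **Weak-$L^1$ bound** [13]. Every resolvent entry obeys $\mathbb P(|R_{jk}|>r)\le C\rho/r$.
- **Lévy's inequalities.** For independent signs $h_j$ and fixed vectors $u_j$, both $\max_j\|u_j\|$ and the norm of any fixed sub-sum of $\sum h_ju_j$ exceed $r$ with probability at most $2\,\mathbb P(\|\sum h_ju_j\|>r)$.

## A. Cavity variables and proof of Theorem 1

A *sample* is any finite graph with degrees at most $d$, with random $h$ and $V$ as above and a marked vertex $0$. Let $z=E+i\eta$ with $|E|\le W/4$. All estimates are uniform in $E$.

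Let $R=(H'-z)^{-1}$, where $H'$ is $H$ with vertex $0$ deleted. Resolvents are extended by zero on deleted vertices. With $a=\sum_{j\sim0}h_{0j}e_j$ and a bilinear dot product, set

$$\Sigma=a\cdot Ra,\qquad Y=\|Ra\|^2,\qquad\zeta=\sqrt{1+Y}.$$

These do not depend on $V_0$. They satisfy $\operatorname{Im}\Sigma=\eta Y$ and $|\Sigma|\le\sqrt{dY}$. By the Schur formula, restoring vertex $0$ adds $\Gamma vv^{T}$ to $R$, where

$$v=e_0+Ra,\qquad\|v\|=\zeta,\qquad\Gamma=\frac1{\xi-i\eta\zeta^2},\qquad\xi=V_0-E-\operatorname{Re}\Sigma.\tag{A1}$$

At $\eta=0$, $E$ is an eigenvalue when $V_0=E+\Sigma(E)$. Then $\psi(0)^2=1/(1+Y)$ and $dV_0/dE=1+Y$. Changing variables from $V_0$ to $E$ gives the known real-energy formula (cf. Refs. [3,7])

$$S=\frac{\int_IdE\;\mathbb E\big[\ln(1+Y);\,|E+\Sigma|<W/2\big]}{\int_IdE\;\mathbb P(|E+\Sigma|<W/2)}.\tag{A2}$$

The sign average of $|\Sigma|^2$ is at most $d\sum_j|R_{jj}|^2+2\sum_{j\ne k}|R_{jk}|^2$, with sums over the neighbors of $0$. Chebyshev's inequality, subadditivity of $\min(1,\cdot)$ and the weak-$L^1$ bound give

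$$\mathbb P(|\Sigma|>W/4)\le Cd^2\rho/W=O(1/\ln^2K).\tag{A3}$$

In the next two statements, $\eta=K^{1-L'}$ with $1<L'<L_c$.

**Proposition 1.** *Uniformly over all samples, $(\ln K)\,\mathbb E\ln(1+Y)\le\pi\Phi(L')+o(1)$. In particular, $Y\to0$ in probability.*

**Proposition 2.** *On the RRG, if $L'<L$, then $(\ln K)\,\mathbb P(Y>s^2)\ge\Phi(L')/s-o(1)$ for each $s>0$.*

*Proof of Theorem 1.* The spectral theorem gives $Y(E)\ge Y(z)$. By Eq. (A3), for each fixed $M$ the upper integrand in Eq. (A2) is at least

$$\mathbb E\ln\big(1+\min(Y(z),M)\big)-O(1/\ln^2K).$$

Apply Proposition 2 and let $M\to\infty$, using $\int_0^\infty2\,ds/(1+s^2)=\pi$. This gives $\liminf(\ln K)S\ge\pi\Phi(L')$. Now let $L'\uparrow\min(L,L_c)$. The function $\Phi$ is continuous, and it diverges at $L_c$ by Theorem 2(b).

For the upper bound, take $L'=L+2\delta<L_c$ and $r=K^\delta\eta$. If $H'$ has no eigenvalue within $r$ of $E$, then $Y(E)\le(1+K^{-2\delta})Y(z)$. Otherwise use $Y(E)\le d/\operatorname{dist}(E,\operatorname{spec}H')^2$. By the Wegner estimate, this second case contributes at most

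$$N\rho\int_{-r}^r\ln(1+d/u^2)\,du=K^{-\delta+o(1)}$$

to $\mathbb E\ln(1+Y(E))$. Apply Proposition 1 and Eq. (A3), and let $\delta\to0$. ∎

## B. The upper bound

We prove Proposition 1. Put $\ell=L'-1$ and $t=\log_K\zeta$, so that $t\in[0,\ell+1]$. Fix a small $\delta>0$, and let $J=[-\delta,\ell+2]$. We use the test functions

$$\omega_y(Y)=\frac{\ln K}{\pi}\,K^y\ln(1+K^{-2y}Y).$$

Each is concave, subadditive and at most $(\ln K)\sqrt Y$. Moreover $\int_{\mathbb R}\omega_y(Y)\,dy=\sqrt Y$, and the region $|y-t|>\delta$ contributes $O(K^{-\delta}\zeta\ln K)$ to this integral.

Call a realization *tame* if $|\Sigma|\le K^{1+\delta}$. Taking suprema over all samples, define the finite quantities

$$f(y)=\sup\mathbb E[\omega_y(Y);\text{tame}],\qquad Q=\sup\mathbb E\,\zeta .$$

Write $\mathcal E$ for any term that is $O(K^{-\delta/3}Q)$. Since $\zeta\le1+\sqrt Y$, every interval $A$ satisfies

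$$\mathbb E[\zeta;\text{tame},\,t\in A]\le\mathbf 1\{A\cap[0,\delta]\ne\emptyset\}+\int_{y\in J,\ \operatorname{dist}(y,A)\le\delta}f(y)\,dy+\mathcal E.\tag{B1}$$

**Step 1: averaging over signs.** For $j\sim0$, let $u_j=Re_j$ and $\Gamma_j=R_{jj}$. These do not depend on the signs at $0$. By Jensen's inequality and subadditivity,

$$\mathbb E_h\,\omega_y(Y)\le\omega_y\Big(\sum_j\|u_j\|^2\Big)\le\sum_j\omega_y(\|u_j\|^2).\tag{B2}$$

This step holds however many loops the graph has.

**Step 2: averaging over one site energy.** Apply Eq. (A1) to the sample with $0$ deleted and $j$ marked, so that $\|u_j\|=|\Gamma_j|\zeta_j$. Put $\tau=K^y$ and $\Lambda=K^{1+2\delta}$. The average of $\omega_y(\|u_j\|^2)$ over $V_j$ has the following upper bounds.

1. $2\rho\zeta_j\ln K$, because $\int_{\mathbb R}\ln(1+b^2/\xi^2)\,d\xi=2\pi b$.
2. $\rho\ln K/(\tau\eta)$, because $\mathbb E_{V_j}|\Gamma_j|^2\le\pi\rho/(\eta\zeta_j^2)$.
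3. $C\tau\ln^2K$, because $\|u_j\|\le1/\eta$.
4. $CK^{-1-\delta}\zeta_j\ln K$ if the realization at $j$ is not tame, because then $|\Gamma_j|\le2K^{-1-\delta}$.
5. $C\rho\Lambda\zeta_j^2\ln K/\tau$ if the average is restricted to $|\Gamma_j|\le\Lambda$.

Define

$$A_y=\{t\ge0:\ -1-3\delta\le t-y\le1+\delta,\ \ t+y\le\ell+\delta\}.$$

Unless $j$ is tame and $t_j\in A_y$, one of bounds 2–5 is at most $K^{-\delta/2}\zeta_j/d$. In the remaining case use bound 1 and $2\rho d\ln K=\kappa+o(1)$. Therefore

$$\sum_j\mathbb E\big[\omega_y(\|u_j\|^2);|\Gamma_j|\le\Lambda\big]\le(\kappa+o(1))\sup\mathbb E[\zeta;\text{tame},\,t\in A_y]+\mathcal E.\tag{B3}$$

Without the restriction $|\Gamma_j|\le\Lambda$, the same holds with the lower bound on $t-y$ dropped from $A_y$.

**Step 3: a large $\Gamma_j$ spoils tameness.** We claim that

$$\sum_j\mathbb E[\omega_y(Y);\text{tame},\,|\Gamma_j|>\Lambda]=\mathcal E.\tag{B4}$$

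Let $R'$ be the resolvent with $0$ and $j$ deleted, and let $b=a\cdot v_j$. Then

$$Ra=R'a+b\Gamma_jv_j,\qquad\Sigma=a\cdot R'a+b^2\Gamma_j,$$

and only $\Gamma_j$ depends on $V_j$. Use $\omega_y(Y)\le(\ln K)(\|R'a\|+|b\Gamma_j|\zeta_j)$. The first term is harmless, since $\mathbb P_{V_j}(|\Gamma_j|>\Lambda)\le2\rho/\Lambda$. For the second term it suffices to show

$$\mathbb E_{V_j}\big[|b\Gamma_j|;\text{tame},\,|\Gamma_j|>\Lambda\big]\le C\rho K^{-\delta/2}\ln K .$$

If $|b|^2\le8K^{-\delta}$, this follows from $\mathbb E_{V_j}|\Gamma_j|\le C\rho\ln K$.

Otherwise, tameness confines $\Gamma_j$ to a disc of diameter $2K^{1+\delta}/|b|^2<\Lambda/4$. All admissible values of $|\Gamma_j|$ are then comparable to a single $g\ge\Lambda$. The admissible values of $V_j$ lie in an interval of length $CK^{1+\delta}/(|b|g)^2$. The average is therefore at most $C\rho K^{1+\delta}/(|b|g)\le C\rho K^{-\delta/2}$. This proves Eq. (B4).

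**Step 4: closing the inequality.** The event that all $|\Gamma_j|\le\Lambda$ does not involve the signs at $0$, so Eq. (B2) applies on it. Equations (B1)–(B4) give, for $y\in J$,

$$f(y)\le(\kappa+o(1))\Big[T^\delta(y,0)+\int_JT^\delta(y,y')f(y')\,dy'\Big]+\mathcal E,\tag{B5}$$

where $T^\delta(y,y')=\mathbf 1\{|y-y'|\le1+4\delta,\ y+y'\le\ell+2\delta\}$ on $J\times J$.

The unrestricted form of Eq. (B3) gives $\mathbb E\,\omega_y(Y)\le C(1+\int_Jf)+\mathcal E$. Integrating over $y$ yields $Q\le C(1+\int_Jf)+\mathcal E$. Hence $\mathcal E=o(1)(1+\int_Jf)$.

As $\delta\to0$, $T^\delta\to T_{L'}$ in Hilbert–Schmidt norm, so $\kappa\|T^\delta\|<1$ for small $\delta$. Equation (B5) then bounds $f$ in $L^2(J)$, which makes $\mathcal E=o(1)$. Since the kernel is nonnegative, Eq. (B5) can be iterated.

At $y=0$ the lower bound on $t-y$ is automatic. The right side of Eq. (B5) therefore also bounds the unrestricted mean, and

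$$\frac{\ln K}\pi\,\mathbb E\ln(1+Y)=\mathbb E\,\omega_0(Y)\le\sum_{n\ge1}\kappa^n(T^\delta)^n(0,0)+o(1).$$

Let $\delta\to0$. ∎

## C. The lower bound

We prove Proposition 2 by exhibiting disjoint resonance events. Fix $n$, and consider a non-backtracking path $i_0=0,i_1,\dots,i_n$ with vertex set $B$. Let $R_B$ be the resolvent with $B$ deleted. Let $a_k$ be the signed vector of the neighbors of $i_k$ outside $B$, and put $w_k=R_Ba_k$.

For $0<\theta<1$, call the path *clean* if it is an induced path and, for all $k\ne l$ and all neighbors $j\notin B$ of $i_k$,

$$\|w_k\|\le\theta,\qquad\|R_Be_j\|\le\theta,\qquad|a_k\cdot w_l|\le\theta\eta,\qquad|w_l(j)|\le\theta\eta .$$

Cleanness does not depend on the energies in $B$.

**Lemma.** *A uniformly chosen path is clean with probability tending to one.*

*Proof.* The first condition follows from Proposition 1. By Lévy's inequality for the signs at $i_k$, the second follows from the first and the fourth from the third. It remains to show that the path is induced and that $a_k\cdot w_l/\eta\to0$ in probability.

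*(i) Two unrelated vertices.* Take any sample with $N-O(1)$ vertices, and a uniformly chosen vertex $j$. With probability $1-O(d/N)$, $j$ is neither $0$ nor a neighbor of $0$. In the notation of Step 3, $Ra=R'a+b\Gamma_jv_j$, where now $b=a\cdot R'a_j$ and $a_j$ is the signed neighbor vector of $j$. By Proposition 1, $\|R'a\|\le1$ and $\zeta_j\le2$ with probability tending to one.

Let $q$ be the probability that these bounds hold and also $|b|\ge\theta\eta$. This event does not involve $V_j$. On it, $\xi_j\in[\,|b|,|b|+\eta\,]$ has conditional probability $\rho\eta$. For such $\xi_j$ we have $\theta/6\le|b\Gamma_j|\le1$, so that $\|Ra\|\le3$ and $|(Ra)(j)|\ge\theta/6$.

Summing the squared entries of $Ra$ gives $Nq\rho\eta\,\theta^2/36\le9$. Since $N\rho\eta=K^{L-L'+o(1)}\to\infty$, we conclude that $b/\eta\to0$ in probability.

*(ii) Switching* [14]. Let $\Omega$ be the set of regular graphs equipped with a non-backtracking path and $n$ oriented edges $(j_k,j_k')$. Let $\tilde\Omega$ be the set of regular graphs equipped with arbitrary vertices $i_0,\dots,i_n$ and neighbors $j_k\sim i_{k-1}$, $j_k'\sim i_k$. The numbers of choices per graph are $NdK^{n-1}(Nd)^n$ and $N^{n+1}d^{2n}$, whose ratio tends to one.

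Call a configuration generic if its $3n+1$ vertices are distinct and no unprescribed edge among them touches $B$. In $\tilde\Omega$, require also $j_k\not\sim j_k'$. Replacing the edges $i_{k-1}i_k$ and $j_kj_k'$ by $i_{k-1}j_k$ and $i_kj_k'$ is a bijection between the generic configurations.

In $\tilde\Omega$ the generic fraction is $1-O(d/N+1/d)$, because vertices attached to different $i_k$ are independent and uniform. The generic fraction of $\Omega$ therefore also tends to one. So the path is induced with high probability. Moreover, up to $o(1)$ in total variation, the switched graph is an RRG with independent uniform vertices $i_k$.

Give the new edges independent signs, and mark switched quantities with a tilde. Apply (i) with $B\setminus\{i_k,i_l\}$ deleted. It gives $\tilde a_k\cdot\tilde R_B\tilde a_l=o(\eta)$ in probability. The vectors $a_k,a_l$ are sub-sums of $\tilde a_k,\tilde a_l$, so two uses of Lévy's inequality give $a_k\cdot\tilde R_Ba_l=o(\eta)$.

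Finally, $\tilde R_B=R_B-R_BUR_B+R_BU\tilde R_BUR_B$, where $U$ removes the $n$ edges $j_kj_k'$. Their endpoints are uniform and independent of the $w_k$, so the entries of $w_k$ there are $O(N^{-1/2})$ in probability. The entries of $\tilde R_B$ are $O(1)$ in probability. Hence $a_k\cdot(\tilde R_B-R_B)a_l=O(1/N)=o(\eta)$. ∎

**Reduction to a chain.** Let $R_k$ be the resolvent with $i_0,\dots,i_k$ deleted. On an induced path,

$$R_k=R_B+\sum_{l,m>k}(e_{i_l}+w_l)\,(M_k^{-1})_{lm}\,(e_{i_m}+w_m)^T .$$

Here $M_k$ is the restriction of $H-z$ to $i_{k+1},\dots,i_n$, minus the matrix $(a_l\cdot w_m)$. Let $M_k^0$ be the tridiagonal matrix obtained by replacing $a_l\cdot w_m$ with $\delta_{lm}\operatorname{Re}(a_l\cdot w_l)$.

Both inverses have norm at most $1/\eta$, and on a clean path $\|M_k-M_k^0\|=O(\theta\eta)$. With $s_k=\|(M_k^0)^{-1}e_{i_{k+1}}\|$ and $s_n=0$, it follows that

$$\|R_ke_{i_{k+1}}\|=(1+O(\theta))s_k,\qquad\|R_ke_j\|=O(\theta),\qquad\sqrt Y=(1+O(\theta))s_0+O(\theta),\tag{C1}$$

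where $j\notin B$ is any neighbor of $i_k$. The chain obeys the exact recursion

$$s_{k-1}=|g_k|\,\hat\zeta_k,\qquad\hat\zeta_k=\sqrt{1+s_k^2},\qquad g_k=\frac1{\xi_k-i\eta\hat\zeta_k^2},$$

with $\xi_k=V_{i_k}-E-\operatorname{Re}(a_k\cdot w_k+g_{k+1})$ and $g_{n+1}=0$.

**Probability of a resonance.** Fix $s<s'<s''$ and a small $\delta>0$. Put $y_0=y_n=0$, and $y_k=\log_Ks_k$ for $0<k<n$. Call a clean path *resonant* if $s_0\in[s',s'']$ and

$$y_k>\delta\ \ (0<k<n),\qquad|y_k-y_{k+1}|<1-\delta,\qquad y_k+y_{k+1}<L'-1-\delta .$$

Let $v_n^\delta$ be the volume of this region of $(y_1,\dots,y_{n-1})$. It tends to $T_{L'}^n(0,0)$ as $\delta\to0$.

Reveal $V_{i_n},\dots,V_{i_1}$ in that order. The constraints give $|g_{k+1}|\le K^{1-\delta}$, and $|a_k\cdot w_k|\le\sqrt d$. So $\xi_k$ is uniform on an interval containing $[-W/8,W/8]$.

Inverting the recursion shows that $s_{k-1}$ has conditional density at least $2\rho\hat\zeta_k/s_{k-1}^2$, wherever $\hat\zeta_k/s_{k-1}<W/8$ and $\eta\hat\zeta_ks_{k-1}<1$. The constraints guarantee both conditions for large $K$. The joint density is thus at least $(2\rho)^n/(s_0^2s_1\cdots s_{n-1})$.

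There are $dK^{n-1}$ paths. By the Lemma, the mean number of resonant paths of length $n$ is at least

$$\frac{\kappa^nv_n^\delta-o(1)}{\ln K}\Big(\frac1{s'}-\frac1{s''}\Big).\tag{C2}$$

**Disjointness.** Starting from $0$, move from $i_k$ to the unvisited neighbor $j$ that maximizes $\|R_ke_j\|$. Stop when this maximum is below $s/2$. For $n\le n_0$ and $\theta$ small, Eq. (C1) shows that this rule traces out any resonant path and stops at its end.

There is therefore at most one resonant path of length at most $n_0$, and its presence implies $Y>s^2$. Sum Eq. (C2) over $n\le n_0$. Then let $\delta\to0$, $s'\downarrow s$, $s''\to\infty$ and $n_0\to\infty$. ∎

## D. The determinant and proof of Theorem 2

The kernel $T_L$ is supported in $[0,L/2]^2$. By the Perron–Frobenius theorem, $\|T_L\|$ is a simple eigenvalue with an eigenfunction $\varphi$ that is positive on the support. It is continuous and strictly increasing in $L$.

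For $L<L_c$, the Fredholm determinant $\Delta=\det(1-\kappa T_L)$ satisfies $-\ln\Delta=\sum_n\kappa^n\operatorname{tr}T_L^n/n$. Each trace is a volume of cyclic sequences $(y_1,\dots,y_n)$. Following Kac and Spitzer [15], we single out the smallest entry $m$ and subtract it from all entries. This replaces $L$ by $L-2m$, so

$$\operatorname{tr}T_L^n=\frac n2\int_1^LT_{L'}^n(0,0)\,dL'.$$

Equation (1) follows.

**(a)** In the variable $w=L/2-y$, the kernel is $\mathbf 1\{|w-w'|<1\}-\mathbf 1\{w+w'<1\}$. This is convolution with $\mathbf 1_{(-1,1)}$, acting on odd functions on $(-L/2,L/2)$. For $g(w)=\sin kw$ and $w>1-L/2$,

$$T_Lg(w)=\frac{2\sin k}{k}\,g(w)-\mathbf 1\{w+1>L/2\}\int_{L/2}^{w+1}g ,$$

while $T_Lg(w)=0$ for smaller $w$.

The last integral is nonnegative for $k=2\pi/(L+1)$. It is nonpositive for $k=2\pi/L$ when $L>2$. In both cases $g>0$ on $(0,L/2)$. Pairing with $\varphi$ gives

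$$\frac{2\sin k}{k}\bigg|_{k=2\pi/L}\le\|T_L\|\le\frac{2\sin k}{k}\bigg|_{k=2\pi/(L+1)},\tag{D1}$$

the lower bound being for $L>2$. This proves (a).

**(b)** Let $\phi=T_L(0,\cdot)$, so that $\Phi=\kappa+\kappa^2\langle\phi,(1-\kappa T_L)^{-1}\phi\rangle$. Separating the top eigenvalue gives, as $L\uparrow L_c$,

$$\Phi=\frac{A+o(1)}{1-\kappa\|T_L\|},\qquad\Delta=(A'+o(1))(1-\kappa\|T_L\|).$$

Here $A=\kappa^2\langle\phi,\varphi\rangle^2>0$ for normalized $\varphi$, and $A'>0$ because the eigenvalue is simple. Thus $\partial_L\Delta=-\Phi\Delta/2$ has a nonzero limit while $\Delta\to0$. The zero of $\Delta$ is simple, and $\Phi=-2\partial_L\Delta/\Delta\sim2/(L_c-L)$.

**(c)** Let $\mathcal R_n$ be the range of an $n$-step bridge with uniform steps on $[-1,1]$. The conditions $y_k+y_{k+1}<L-1$ hold if $\max y_k<(L-1)/2$, and they imply $\max y_k<L/2$. Shifting the bridge cyclically to its minimum shows that $\kappa^nT_L^n(0,0)$ lies between the values of

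$$(2\kappa)^n\,\frac{p_n}n\,\mathbb P(\mathcal R_n<b)$$

at $b=(L-1)/2$ and at $b=L/2$.

Put $n=3b^2u$. Then $(2\kappa)^n\to e^{x^2u/2}$, and $bp_n\to(2\pi u)^{-1/2}$ by the local limit theorem. By the invariance principle for bridges [16], $\mathbb P(\mathcal R_n<b)\to P(u)$. Here $P(u)$ is the probability that a Brownian bridge of duration $u$ has range below $1$. Hence

$$\frac L2(\Phi-\Phi_*)\to\mathcal I(x)=\int_0^\infty\frac{e^{x^2u/2}P(u)-1}{\sqrt{2\pi}\,u^{3/2}}\,du ,$$

provided both ends of the sum are controlled.

For $n\le u_0L^2$, both $(2\kappa)^n-1$ and $\mathbb P(\mathcal R_n\ge b)$ are $O(n/L^2)$, the latter because $\mathbb E\mathcal R_n^2\le Cn$. These terms contribute $O(\sqrt{u_0}/L)$ to $\Phi-\Phi_*$.

For $n\ge2m$ with $m=\lfloor L^2\rfloor$, Eq. (D1) and $x^2<\pi^2$ give

$$\kappa^nT_L^n(0,0)\le(\kappa\|T_L\|)^{n-2m}\,\kappa^{2m}T_L^{2m}(0,0)\le CL^{-3}e^{-c'n/L^2}$$

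for some $c'>0$. Together with $p_n/n=O(n^{-3/2})$, this controls the tail.

To evaluate $\mathcal I$, note that the trace of the Dirichlet heat kernel on an interval of length $b$ is

$$(2\pi u)^{-1/2}\,\mathbb E(b-\text{range})_+=\sum_{m\ge1}e^{-\pi^2m^2u/2b^2}.$$

Differentiating at $b=1$ gives $(2\pi u)^{-1/2}P(u)=u\sum_m\pi^2m^2e^{-\pi^2m^2u/2}$. Therefore

$$\mathcal I(x)-\mathcal I(0)=\sum_{m\ge1}\frac{2x^2}{\pi^2m^2-x^2}=1-x\cot x .$$

For $x=ir$ with $r\to\infty$, we may replace $P$ by $1$ in the integral with error $o(1)$, which gives $\mathcal I(ir)=-r+o(1)$. So $\mathcal I(0)=-1$, and $\mathcal I(x)=-x\cot x$. ∎
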